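\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{leftmargin=24pt}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\xx}{\underline{x}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
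\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\proj}[1]{\big| #1 \big\rangle \big\langle #1 \big|}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\title[Magnetic Wannier frames from generic trial orbitals]{Parseval frames of magnetic Wannier functions\\ from generic trial orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $m$ isolated bands of a $2d$ Hofstadter-like Hamiltonian with rational magnetic flux. Cornean, Monaco and Moscolari proved that, for every nearby flux, the corresponding spectral subspace has a Parseval frame formed by the magnetic translates of $m+1$ exponentially localized functions. If the Chern number is zero, $m$ functions suffice and the frame is an orthonormal basis.

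We give a short, self-contained and constructive proof of this theorem, and of its counterpart for periodic families of projections in dimension $d\le3$. A dimension count shows that almost any $m+1$ \emph{constant} trial vectors, once projected, span the occupied space at every crystal momentum. The associated frame operator stays invertible when the flux is varied, and its inverse square root produces the Wannier functions by a closed formula. The Chern numbers enter only in the case of a basis, through the phase of a single Bloch vector.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tight-binding descriptions of a crystalline insulator start from a set of localized vectors spanning its occupied states. For a periodic system with $m$ occupied bands, one would like these to be the lattice translates of $m$ orthonormal, exponentially decaying \emph{Wannier functions}. A uniform magnetic field causes two difficulties. When the flux per unit cell is rational, a non-zero Chern number rules out such a basis \cite{Thouless}. When it is irrational, the Bloch--Floquet decomposition is not available.

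Kuchment \cite{Kuchment} proposed to get around the first difficulty by using \emph{Parseval frames}. A Parseval frame for an orthogonal projection $\Pi$ is a collection of vectors $\{w_a\}$ with
\[ \Pi=\sum_a\proj{w_a} \]
in the strong sense. These vectors lie in $\Ran\Pi$ and need not be independent. In dimension $d\le3$, the translates of $m+1$ localized functions are always enough \cite{AK}. Cornean, Monaco and Moscolari \cite{CMM} gave a constructive proof of this fact (Theorem~\ref{thm:periodic} below). As their main new result, they extended it to irrational fluxes close to a rational one (Theorem~\ref{thm:magnetic} and Corollary~\ref{cor:frame}).

The purpose of this paper is to derive both theorems from the projection method \cite{Lowdin,Marzari}, in which trial orbitals are projected on the occupied space and then normalized. With $m$ orbitals the method must fail for a Chern insulator, because the projected orbitals become dependent at some momentum. With $m+1$ orbitals, the failure to span is a condition of real codimension four, so it is generically avoided when $d\le3$. One can therefore take \emph{almost any} $m+1$ orbitals in one magnetic unit cell, and keep the same orbitals as the flux varies.

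\subsection{Comparison with earlier proofs}

In the periodic setting, the existence of a basis for vanishing Chern numbers \cite{Panati} and of an $(m+1)$-frame in general \cite{AK,BNS} was obtained from obstruction theory and the classification of vector bundles; see also \cite{MR} for $d\le4$. The construction in \cite{CMM} parallel-transports a basis and deforms the resulting matching matrices by two-step logarithms, which requires lifting all their spectral degeneracies. The frame is then obtained by applying this to an auxiliary projection on a doubled space. Gontier, Levitt and Siraj-Dine \cite{GLS} simplified the construction of a basis by contracting the matching matrices column by column, using Sard's lemma. Our argument involves no homotopy of unitary matrices, and the frame is built without first solving the topologically trivial case.

The magnetic part of \cite{CMM} extends the work \cite{CHN} on time-reversal symmetric systems. It treats $m-1$ orthonormal generators and the two remaining ones separately, and uses an auxiliary Hamiltonian, Combes--Thomas estimates, the doubled space and two Kato--Nagy unitaries. The recent works closest to ours are \cite{CHP,CPT}, both of which also allow bands that are only locally gapped. Cornean, Helffer and Purice \cite{CHP} work in the continuum. They take an initial frame from a general theorem on vector bundles, attach magnetic phases to it, and restore the Parseval property by a normalization. Cornean, Peluso and Thorn \cite{CPT} work on the lattice. They carry a given localized Parseval frame from rational to nearby flux by a self-adjoint correction followed by a unitary one. Here no initial Parseval frame is needed, and the only correction is an inverse square root.

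The individual tools we use are known, and our contribution is to show how little is needed to assemble them into a complete proof. Lemma~\ref{lem:generic} is the usual general position argument. Genericity was already suggested in \cite[Sec.~5]{AK}, as a way of embedding an auxiliary line bundle in the unoccupied states, and the idea of covering the zeros of one projected orbital by a second one appears in \cite{Verma}. Lemma~\ref{lem:Lowdin} is L\"owdin's normalization \cite{Lowdin}, known in frame theory as the canonical tight frame and used for bundles in \cite{BNS}. Section~\ref{sec:basis} adapts the classical phase correction for a single band; compare \cite{Nenciu83,DL}. The approximate resolvent in Lemma~\ref{lem:calculus} comes from gauge covariant magnetic perturbation theory \cite{Nenciu02}, and related estimates appear in \cite{CMM,CPT}. We phrase it in terms of weighted twisted convolution, as is customary in Gabor analysis \cite{GL}, where the stability of frames under changes of the lattice \cite{FK} is an analogous phenomenon.

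Finally, Bols \cite{Bols} constructs exponentially localized bases for Chern-trivial local projections on $\Z^2$ with no periodicity assumption. That problem differs from ours, where the frame must be generated from finitely many functions by magnetic translations.

\subsection{Organization of the paper}

Section~\ref{sec:model} introduces the model, and Sections~\ref{sec:periodic} and~\ref{sec:magnetic} state the results. The periodic theorem is proved in Sections~\ref{sec:trial} and~\ref{sec:basis}, and the magnetic one in Section~\ref{sec:proof}. Section~\ref{sec:basis} is needed only for the statements about bases. The proofs use only textbook analysis, and no result from the papers discussed above. Statements of \cite{CMM} are numbered as in its final arXiv version.

\section{The model: Hofstadter-like Hamiltonians near a rational flux} \label{sec:model}

We adopt the setting of \cite{CMM}. Let $\Y\subset[0,1]^2$ be a finite set. The sites of the crystal are the pairs $(\gamma,y)\in\Z^2\times\Y$, and we denote a site by its position $\x=\gamma+y$. Let $T(\x,\x')$ be a Hermitian matrix indexed by the sites, which is invariant under simultaneous $\Z^2$-translations and decays exponentially in $|\x-\x'|$. (The decay is equivalent to the real-analyticity of its Bloch fibers.) The \emph{Hofstadter-like Hamiltonian} with field $b\in\R$ acts on $\ell^2(\Z^2\times\Y)$ and has matrix elements
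\[ H_b(\x,\x'):=\eu^{\iu b\phi(\x,\x')}\,T(\x,\x'),\qquad \phi(\x,\x'):=(x_1'x_2-x_2'x_1)/2. \]
The Peierls phase $\phi$ is bilinear and skew-symmetric.

Fix $b_0$ and $q\in\N$ with $b_0q\in2\pi\Z$, and write $b=b_0+\eps$. For $\gamma\in\Z^2$ put $\tilde\gamma:=(q\gamma_1,\gamma_2)$. Each site is uniquely of the form $\tilde\gamma+\xx$, where $\xx$ is one of the $Q:=q|\Y|$ sites in the cells $(0,0),\dots,(q-1,0)$. Define a unitary operator $U_b\colon\ell^2(\Z^2\times\Y)\to\ell^2(\Z^2)\otimes\C^Q$ by
\[ [U_bf](\gamma,\xx):=\eu^{\iu b_0q\gamma_1\gamma_2/2}\,\eu^{\iu b\phi(\tilde\gamma,\xx)}f(\tilde\gamma+\xx). \]
The following reduction is taken from \cite[Prop.~2.1]{CMM}, and we include the computation.

\begin{proposition} \label{prop:supercell}
The operator $\widetilde H_\eps:=U_bH_bU_b^*$ has $Q\times Q$ blocks
\[ \widetilde H_\eps(\gamma,\gamma')=\eu^{\iu\eps q\phi(\gamma,\gamma')}\,h_\eps(\gamma-\gamma'), \]
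where $\norm{h_0(\gamma)}\le C\eu^{-\alpha|\gamma|}$ and $\norm{h_\eps(\gamma)-h_0(\gamma)}\le C|\eps|\,\eu^{-\alpha|\gamma|}$ for some $C,\alpha>0$.
\end{proposition}
\begin{proof}
We have the identities
\begin{align*}
\phi(\tilde\gamma,\xx)+\phi(\tilde\gamma+\xx,\tilde\gamma'+\xx')-\phi(\tilde\gamma',\xx')&=q\phi(\gamma,\gamma')+\phi(\tilde\gamma-\tilde\gamma',\xx+\xx')+\phi(\xx,\xx'),\\
\tfrac12(\gamma_1\gamma_2-\gamma_1'\gamma_2')+\phi(\gamma,\gamma')&=\tfrac12(\gamma_1-\gamma_1')(\gamma_2-\gamma_2')+\gamma_1'(\gamma_2-\gamma_2').
\end{align*}
Since $b_0q\,\gamma_1'(\gamma_2-\gamma_2')\in2\pi\Z$, they give the stated form, with
\[ h_\eps(\gamma)_{\xx,\xx'}=\eu^{\iu b_0q\gamma_1\gamma_2/2}\,\eu^{\iu(b_0+\eps)[\phi(\tilde\gamma,\xx+\xx')+\phi(\xx,\xx')]}\,T(\tilde\gamma+\xx,\xx'). \]
The expression in square brackets is $O(1+|\gamma|)$, so the bounds follow from the decay of $T$.
\end{proof}

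In this representation the \emph{magnetic translations} are
\begin{equation} \label{eq:tau}
[\tau_{\eps,\eta}f](\gamma):=\eu^{\iu\eps q\phi(\gamma,\eta)}f(\gamma-\eta),\qquad\eta\in\Z^2.
\end{equation}
We use the Fourier transform $\hat a(\kk):=\sum_\gamma\eu^{-2\pi\iu\kk\cdot\gamma}a(\gamma)$. It turns $\widetilde H_0$ into multiplication by $\hat h_0(\kk)$.

\section{Periodic setting: frames of Bloch vectors} \label{sec:periodic}

Let $\{P(\kk)\}_{\kk\in\R^d}$ be a $\Z^d$-periodic family of orthogonal projections of finite rank $m\ge1$, of class $C^1$ in the operator norm, on a Hilbert space $\Hi$ of finite or infinite dimension. A \emph{Bloch vector} is a map $\xi\colon\R^d\to\Hi$ with $\xi(\kk)\in\Ran P(\kk)$. Orthonormality and the Parseval property of Bloch vectors are meant to hold at each $\kk$. The \emph{Chern numbers} are
\begin{equation} \label{eq:Chern}
c_1(P)_{ij}:=\frac1{2\pi\iu}\int_{\Sigma_{ij}}\Tr\big(P\,[\partial_iP,\partial_jP]\big)\,\di k_i\,\di k_j,\qquad1\le i<j\le d,
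\end{equation}
where $\Sigma_{ij}:=\{s\ee_i+t\ee_j:0\le s,t\le1\}$. When $d=2$ we omit the indices.

\begin{theorem}[\cite{Panati,AK}, {\cite[Thm.~3.2]{CMM}}] \label{thm:periodic}
Let $d\le3$. The following collections of continuous, $\Z^d$-periodic Bloch vectors can be constructed:
\begin{enumerate}[label=(\roman*)]
\item an orthonormal set of $m-1$ vectors;
\item a Parseval frame for $P(\kk)$ with $m+1$ vectors;
\item an orthonormal basis of $\Ran P(\kk)$, provided all the numbers \eqref{eq:Chern} are zero.
\end{enumerate}
\end{theorem}

The construction involves one generic choice, which can be made by a finite search (Remark~\ref{rmk:search}). If $P$ is smooth or real-analytic, the vectors can be taken equally regular (Remark~\ref{rmk:polynomial}).

\section{Non-periodic setting: frames of magnetic Wannier functions} \label{sec:magnetic}

Return to the model of Section~\ref{sec:model}. Let $\sigma_0$ be a spectral island of $H_{b_0}$, that is, a non-empty part of the spectrum at positive distance from the rest. Choose disjoint open sets $O_1\supset\sigma_0$ and $O_2\supset\sigma(H_{b_0})\setminus\sigma_0$ in $\C$, and let $\PP_\eps$ be the spectral projection of $\widetilde H_\eps$ associated with $O_1$. The fibers $P_0(\kk)$ of $\PP_0$ are real-analytic and $\Z^2$-periodic. Their rank $m$ is the number of bands in the island. For $\beta>0$ and a vector- or matrix-valued function $a$ on $\Z^2$, set
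\[ \norm a_\beta:=\sum_{\gamma\in\Z^2}\eu^{\beta|\gamma|}\norm{a(\gamma)}. \]

\begin{theorem}[{\cite[Thm.~4.1]{CMM}}] \label{thm:magnetic}
There are $\eps_0,\beta,C>0$ such that, for $|\eps|\le\eps_0$, the spectrum of $\widetilde H_\eps$ lies in $O_1\cup O_2$ and the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item One can construct $M=m+1$ vectors $w_a^{(\eps)}$ with $\|w_a^{(\eps)}\|_\beta\le C$ and
\begin{equation} \label{eq:frame}
\PP_\eps=\sum_{\eta\in\Z^2}\sum_{a=1}^M\proj{\tau_{\eps,\eta}w_a^{(\eps)}}.
\end{equation}
\item If $c_1(P_0)=0$, this can be done with $M=m$, in such a way that the vectors $\tau_{\eps,\eta}w_a^{(\eps)}$ form an orthonormal basis of $\Ran\PP_\eps$.
\end{enumerate}
In both cases $\|w_a^{(\eps)}-w_a^{(0)}\|_\beta\le C|\eps|$.
\end{theorem}

The unitary $U_b$ only relabels the sites and multiplies by phases. Hence the theorem immediately gives the generalized Wannier functions of \cite[Cor.~4.3]{CMM} for the original Hamiltonian.

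\begin{corollary} \label{cor:frame}
Let $b=b_0+\eps$ with $|\eps|\le\eps_0$. The vectors $\psi_{\eta,a}:=U_b^*\tau_{\eps,\eta}w_a^{(\eps)}$ form a Parseval frame for the spectral projection $U_b^*\PP_\eps U_b$ of $H_b$, and
\[ \sum_{\gamma,\xx}\eu^{2\beta|\gamma-\eta|}\,|\psi_{\eta,a}(\tilde\gamma+\xx)|^2\le C^2. \]
In case (ii) they form an orthonormal basis of its range.
\end{corollary}

The case $\eps=0$ is the rational flux statement \cite[Thm.~3.4]{CMM}. The construction behind Theorem~\ref{thm:magnetic}(i) has two steps.
\begin{description}[leftmargin=4em]
\item[Step 1] Pick a $Q\times(m+1)$ matrix $g$, with columns $g_a$, outside a certain set of measure zero.
\item[Step 2] For $|\eps|$ below a threshold depending on $g$, set
\begin{equation} \label{eq:formula}
w_a^{(\eps)}:=\big[\PP_\eps(\Id\otimes gg^*)\PP_\eps+\Id-\PP_\eps\big]^{-1/2}\,\PP_\eps(\delta_0\otimes g_a).
\end{equation}
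\end{description}
Part (ii) uses the same normalization, applied to $m$ finitely supported trial orbitals.

\section{Proof of Theorem~\ref{thm:periodic}(i) and (ii): generic trial vectors} \label{sec:trial}

\subsection{A dimension count}

\begin{lemma} \label{lem:generic}
Let $X\subset\R^p$ be open, and let $\{L(x)\}_{x\in X}$ be a $C^1$ family of linear maps from $\C^n$ to a Hilbert space. Suppose that each has rank at least $r$, where $2r>p$. Then $\bigcup_{x\in X}\ker L(x)$ has Lebesgue measure zero in $\C^n$.
\end{lemma}
\begin{proof}
Fix $x_0\in X$. After composing with a fixed bounded linear map into $\C^r$ and reordering the coordinates of $\C^n$, the map $L(x)$ becomes a block matrix $(A(x)\;B(x))$ whose $r\times r$ block $A(x)$ is invertible near $x_0$. For such $x$, every element of $\ker L(x)$ has the form $(-A(x)^{-1}B(x)u,\,u)$ with $u\in\C^{n-r}$. Thus the union is covered by countably many $C^1$ images of open sets of real dimension $p+2(n-r)<2n$. Such images have measure zero.
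\end{proof}

We will use an elementary fact about orthogonal projections $R,R'$ of the same finite rank:
\begin{equation} \label{eq:close}
\norm{R-R'}<1\quad\Longrightarrow\quad R\colon\Ran R'\to\Ran R\ \text{ is bijective.}
\end{equation}
Indeed, if $u=R'u$ and $Ru=0$, then $u=(R'-R)u$, which forces $u=0$.

Choose $N\in\N$ such that $\norm{P(\kk)-P(\kk')}<1$ whenever $|\kk-\kk'|_\infty<1/N$. Let $F\subset\Hi$ be a finite-dimensional subspace containing $\Ran P(\kappa)$ for all $\kappa\in N^{-1}\Z^d$; by periodicity, there are only finitely many of these ranges. If $\dim\Hi<\infty$, take $F=\Hi$. By \eqref{eq:close}, $P(\kk)F=\Ran P(\kk)$ for all $\kk$.

\begin{proposition} \label{prop:trial}
Let $d\le3$. Almost every $g=(g_1,\dots,g_{m+1})\in F^{m+1}$ has the following two properties at all $\kk\in\R^d$:
\begin{enumerate}[label=(\alph*)]
\item $P(\kk)g_1,\dots,P(\kk)g_{m-1}$ are linearly independent;
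\item $P(\kk)g_1,\dots,P(\kk)g_{m+1}$ span $\Ran P(\kk)$.
\end{enumerate}
\end{proposition}
\begin{proof}
If (a) fails, then $g$ is in the kernel of
\[ L(\kk,c)\,g:=P(\kk)\sum_{a=1}^{m-1}c_ag_a \]
for some $\kk$ and some $c\in\C^{m-1}$ with one coordinate equal to $1$. For each choice of that coordinate, this is a $C^1$ family of maps of rank $r=m$, with $p=d+2(m-2)$ real parameters.

If (b) fails at $\kk$, some non-zero vector of $\Ran P(\kk)$ is orthogonal to every $g_a$. Take $\kappa\in N^{-1}\Z^d$ with $|\kk-\kappa|_\infty<1/N$. By \eqref{eq:close}, this vector is $P(\kk)u$ with $u\in\Ran P(\kappa)$. After rescaling, one coordinate of $u$ in a fixed basis of $\Ran P(\kappa)$ equals $1$. Then $g$ is in the kernel of
\[ L(\kk,u)\,g:=\big(\scal{P(\kk)u}{g_a}\big)_{a=1}^{m+1}\in\C^{m+1}. \]
This map has rank $r=m+1$, because $u\in F$ and $\scal{P(\kk)u}{u}>0$. For each choice of $\kappa$ and of the coordinate, we get a $C^1$ family with $p=d+2(m-1)$ real parameters.

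In both cases $2r-p=4-d>0$, so Lemma~\ref{lem:generic} applies to each of these countably many families.
\end{proof}

\subsection{From a spanning set to a Parseval frame}

\begin{lemma} \label{lem:Lowdin}
Let $\Pi$ be an orthogonal projection on $\Hi$, and let $G\colon\mathcal K\to\Hi$ be a bounded operator from another Hilbert space. Suppose that the non-negative operator $S$ below is invertible, and define $W$ by
\begin{equation} \label{eq:Lowdin}
S:=\Pi GG^*\Pi+\Id-\Pi,\qquad W:=S^{-1/2}\,\Pi G.
\end{equation}
Then $WW^*=\Pi$. Hence $W$ maps any orthonormal basis of $\mathcal K$ to a Parseval frame for $\Pi$.
\end{lemma}
\begin{proof}
We have $S\Pi=\Pi S=\Pi GG^*\Pi$. Therefore $WW^*=S^{-1/2}\,S\Pi\,S^{-1/2}=\Pi$.
\end{proof}

If $\Pi$ has finite rank, then $S$ is invertible exactly when $\Ran(\Pi G)=\Ran\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}(i) and (ii)]
Take $g$ as in Proposition~\ref{prop:trial}. For (i), apply the Gram--Schmidt procedure to the vectors in (a). For (ii), regard $g$ as the map $\C^{m+1}\to\Hi$ with columns $g_a$. By (b), Lemma~\ref{lem:Lowdin} applies with $\Pi=P(\kk)$ and $G=g$, and yields the Parseval frame $S(\kk)^{-1/2}P(\kk)g_a$, $1\le a\le m+1$. In both cases the vectors are periodic and of class $C^1$.
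\end{proof}

\begin{remark} \label{rmk:search}
A random $g$ with a density works with probability one. A suitable $g$ can also be found deterministically. Properties (a) and (b) say that the $(m-1)$-th singular value of $P(\kk)(g_1,\dots,g_{m-1})$ (if $m>1$) and the $m$-th singular value of $P(\kk)g$ are positive on $[0,1]^d$. The admissible $g$ therefore form an open set of full measure, which contains points with rational coordinates. These singular values are Lipschitz in $\kk$ with constant $\norm g\operatorname{Lip}(P)$, so their positivity is certified by their values on a fine enough mesh. A search through all pairs of a rational $g$ and a mesh thus stops after finitely many steps.
\end{remark}

\section{Proof of Theorem~\ref{thm:periodic}(iii): the phase of the last vector} \label{sec:basis}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}(iii)]
Let $\xi_1,\dots,\xi_{m-1}$ be the periodic $C^1$ vectors from part (i). The projection $R:=P-\sum_{a<m}\proj{\xi_a}$ has rank one, and we need a continuous periodic unit vector in its range. We work on the cube $I:=[0,1]^d$.

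\smallskip
\noindent\textsl{Step 1: a unit vector on the cube.} Choose $n\in\N$ such that $\norm{R(\kk)-R(\kk')}<1$ whenever $|\kk-\kk'|_\infty\le1/n$, and take $0\ne u\in\Ran R(0)$. By \eqref{eq:close}, the vector
\[ R(\kk)\,R\big(\tfrac{n-1}n\kk\big)\cdots R\big(\tfrac1n\kk\big)\,u \]
does not vanish for $\kk\in I$. Its normalization $\psi(\kk)\in\Ran R(\kk)$ is of class $C^1$ on $I$.

\smallskip
\noindent\textsl{Step 2: the Chern numbers as boundary integrals.} For any $C^1$ unit vector $\psi\in\Ran R$ on $I$, let $\Xi\colon\C^m\to\Hi$ have columns $\xi_1,\dots,\xi_{m-1},\psi$. Then $\Xi\Xi^*=P$ and $\Xi^*\Xi=\Id$. Differentiating $P\Xi=\Xi$ gives $(\partial_jP)\Xi=(\Id-P)\partial_j\Xi$, so
\[ \Tr(P\,\partial_iP\,\partial_jP)=\tr\big(\partial_i\Xi^*(\Id-P)\partial_j\Xi\big)=\tr(\partial_i\Xi^*\,\partial_j\Xi)+\tr\big((\Xi^*\partial_i\Xi)(\Xi^*\partial_j\Xi)\big). \]
The last term is symmetric in $i$ and $j$. Hence, by Green's formula,
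\begin{equation} \label{eq:Green}
2\pi\iu\,c_1(P)_{ij}=\int_{\Sigma_{ij}}\tr(\partial_i\Xi^*\,\partial_j\Xi-\partial_j\Xi^*\,\partial_i\Xi)\,\di k_i\,\di k_j=\oint_{\partial\Sigma_{ij}}\tr(\Xi^*\,\di\Xi).
\end{equation}
(The second equality holds for every $C^2$ map $\Xi$, and so for every $C^1$ map by approximation.)

\smallskip
\noindent\textsl{Step 3: matching opposite faces.} Say that $\psi$ \emph{matches in direction $j$} if $\psi(\kk+\ee_j)=\psi(\kk)$ on the face $I_j:=\{\kk\in I:k_j=0\}$. We achieve this for $j=1,\dots,d$ in turn. Suppose that $\psi$ matches in all directions $i<j$. Since $R$ is periodic of rank one and $I_j$ is convex, there is a real $C^1$ function $\chi$ on $I_j$ with
\[ \psi(\kk+\ee_j)=\eu^{\iu\chi(\kk)}\psi(\kk),\qquad\kk\in I_j. \]
Let $i<j$. On the connected set $I_i\cap I_j$, the difference $\chi(\kk+\ee_i)-\chi(\kk)$ takes values in $2\pi\Z$, so it is constant. In the boundary integral \eqref{eq:Green}, the two sides parallel to $\ee_j$ cancel, and the other two give
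\[ 0=2\pi\iu\,c_1(P)_{ij}=-\iu\int_0^1\partial_i\chi(s\ee_i)\,\di s=-\iu\big(\chi(\ee_i)-\chi(0)\big). \]
The constant is therefore zero. It follows that the $C^1$ unit vector $\eu^{-\iu k_j\chi(\kk-k_j\ee_j)}\psi(\kk)$ matches in all directions $i\le j$, and we take it as the new $\psi$.

After $d$ such corrections, $\psi$ extends to a continuous periodic Bloch vector. It completes $\xi_1,\dots,\xi_{m-1}$ to an orthonormal basis.
\end{proof}

\begin{remark} \label{rmk:polynomial}
Let $\Xi(\kk)\colon\C^m\to\Hi$ be the basis just constructed. A Fej\'er mean of $\Xi$ of high enough order is a trigonometric polynomial $\hat g$ with $\norm{\hat g(\kk)-\Xi(\kk)}<1$ for all $\kk$. Then $\Xi^*P\hat g=\Id+\Xi^*(\hat g-\Xi)$ is invertible, so
\begin{equation} \label{eq:onto}
\Ran\big(P(\kk)\hat g(\kk)\big)=\Ran P(\kk)\qquad\text{for all }\kk.
\end{equation}
Lemma~\ref{lem:Lowdin} with $G=\hat g(\kk)$ gives a Parseval frame of $m$ vectors in an $m$-dimensional space, that is, an orthonormal basis. Like the vectors in (i) and (ii), it is $C^r$ or real-analytic whenever $P$ is.
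\end{remark}

\section{Proof of Theorem~\ref{thm:magnetic}: varying the flux} \label{sec:proof}

We introduce a class of $\eps$-dependent operators which contains $\widetilde H_\eps$ and is closed under all the operations in \eqref{eq:formula}.

\subsection{Regular families}

For a matrix-valued function $a$ on $\Z^2$ with $\norm a_\beta<\infty$, let $\Op_\eps(a)$ be the operator with blocks
\[ \Op_\eps(a)(\gamma,\gamma'):=\eu^{\iu\eps q\phi(\gamma,\gamma')}\,a(\gamma-\gamma'). \]
We call $a$ its \emph{symbol}, and allow rectangular matrices. The identity has symbol $\delta(\gamma):=\delta_{\gamma,0}\Id$. Young's inequality gives $\norm{\Op_\eps(a)}\le\norm a_\beta$, and the adjoint of $\Op_\eps(a)$ has symbol $a(-\gamma)^*$. From $\phi(\gamma,\eta)+\phi(\eta,\gamma')=\phi(\gamma,\gamma')+\phi(\gamma-\eta,\eta-\gamma')$ we obtain
\[ \Op_\eps(a)\Op_\eps(c)=\Op_\eps(a*_\eps c),\qquad(a*_\eps c)(\gamma):=\sum_{\mu+\nu=\gamma}\eu^{\iu\eps q\phi(\mu,\nu)}a(\mu)\,c(\nu). \]
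Since $|\eu^{\iu\eps q\phi(\mu,\nu)}-1|\le q|\eps||\mu||\nu|$ and $|\mu|\le\beta^{-1}\eu^{\beta|\mu|}$, the triangle inequality yields
\begin{equation} \label{eq:estimates}
\norm{a*_\eps c}_\beta\le\norm a_\beta\norm c_\beta,\qquad\norm{a*_\eps c-a*_0c}_\beta\le q\beta^{-2}|\eps|\,\norm a_{2\beta}\norm c_{2\beta}.
\end{equation}

\begin{definition}
A family $A_\eps=\Op_\eps(a_\eps)$, defined for small $|\eps|$, is \emph{regular} if there is $\beta>0$ such that $\norm{a_0}_\beta<\infty$ and $\norm{a_\eps-a_0}_\beta=O(|\eps|)$.
\end{definition}

By \eqref{eq:estimates}, sums, products and adjoints of regular families are regular. By Proposition~\ref{prop:supercell}, $\widetilde H_\eps$ is regular. At $\eps=0$, the Fourier transform turns $A_0$ into multiplication by its \emph{fibers} $\hat a_0(\kk)$, which are periodic and holomorphic in a complex strip around $\R^2$. For square symbols, $\sigma(A_0)=\bigcup_{\kk\in[0,1]^2}\sigma(\hat a_0(\kk))$.

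\begin{lemma} \label{lem:calculus}
Let $A_\eps$ be a regular family of self-adjoint operators, and let $f$ be holomorphic on an open set $O\supset\sigma(A_0)$. Then $\sigma(A_\eps)\subset O$ for small $|\eps|$, and $f(A_\eps)$ is regular.
\end{lemma}
\begin{proof}
Choose a finite union $D$ of open rectangles with disjoint closures such that $\sigma(A_0)\subset D$ and $\overline D\subset O$. Let $B$ be a closed disc containing $\overline D$ and $\sigma(A_\eps)$ for all small $|\eps|$. All estimates below are uniform for $z$ in the compact set $B\setminus D$.

The matrix $\hat a_0(\kk)-z$ is invertible for real $\kk$. By compactness and periodicity, its inverse is holomorphic and bounded in a strip independent of $z$. The Fourier coefficients $c_z(\gamma)$ of this inverse therefore decay exponentially, and $\norm{c_z}_{2\beta}\le C$ for small enough $\beta>0$. Since $(a_0-z\delta)*_0c_z=\delta$, we have
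\[ (A_\eps-z)\Op_\eps(c_z)=\Id-\Op_\eps(r),\qquad r:=a_0*_0c_z-a_\eps*_\eps c_z. \]
By \eqref{eq:estimates}, $\norm r_\beta=O(|\eps|)$, after decreasing $\beta$ if necessary. For small $|\eps|$, the Neumann series
\[ c_{z,\eps}:=c_z*_\eps(\delta+r+r*_\eps r+\cdots) \]
thus converges in $\norm\cdot_\beta$, with $\norm{c_{z,\eps}-c_z}_\beta=O(|\eps|)$ and $(A_\eps-z)\Op_\eps(c_{z,\eps})=\Id$. A surjective normal operator is invertible, so $(A_\eps-z)^{-1}=\Op_\eps(c_{z,\eps})$, and $\sigma(A_\eps)\subset D$. By Cauchy's formula, $f(A_\eps)$ has symbol
\[ \frac\iu{2\pi}\oint_{\partial D}f(z)\,c_{z,\eps}\,\di z, \]
and the bounds on $c_z$ and $c_{z,\eps}-c_z$ show that it is regular.
\end{proof}

\subsection{Construction of the frame}

\begin{proposition} \label{prop:W}
Let $\Pi_\eps$ be a regular family of orthogonal projections on $\ell^2(\Z^2)\otimes\C^Q$, and suppose that the fibers $P(\kk)$ of $\Pi_0$ have rank $m\ge1$. Then there is a regular family
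\[ W_\eps\colon\ell^2(\Z^2)\otimes\C^M\to\ell^2(\Z^2)\otimes\C^Q,\qquad M=m+1, \]
with $W_\eps W_\eps^*=\Pi_\eps$. If $c_1(P)=0$, there is also one with $M=m$, which moreover satisfies $W_\eps^*W_\eps=\Id$.
\end{proposition}
\begin{proof}
Choose a $Q\times M$ trigonometric polynomial $\hat g$ satisfying \eqref{eq:onto}. For $M=m+1$, almost any constant matrix will do, by Proposition~\ref{prop:trial}(b). For $M=m$ and $c_1(P)=0$, use Remark~\ref{rmk:polynomial}. The coefficients of $\hat g$ form a finitely supported symbol $g$, so
\[ G_\eps:=\Op_\eps(g)\qquad\text{and}\qquad S_\eps:=\Pi_\eps G_\eps G_\eps^*\Pi_\eps+\Id-\Pi_\eps \]
are regular. By \eqref{eq:onto}, all the fibers of $S_0$ are positive definite. Lemma~\ref{lem:calculus}, with $f(z)=z^{-1/2}$ on $\{\operatorname{Re}z>0\}$, shows that $S_\eps$ is invertible for small $|\eps|$ and that $S_\eps^{-1/2}$ is regular. Hence
\[ W_\eps:=S_\eps^{-1/2}\,\Pi_\eps G_\eps \]
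is regular, and $W_\eps W_\eps^*=\Pi_\eps$ by Lemma~\ref{lem:Lowdin}.

In particular $W_\eps$ is a partial isometry, so $E_\eps:=\Id-W_\eps^*W_\eps$ is a regular family of orthogonal projections. The fibers of $E_0$ have rank $M-m$. If $M=m$, then $E_0=0$, and regularity gives $\norm{E_\eps}=O(|\eps|)$. A projection of norm less than one is zero, so $W_\eps^*W_\eps=\Id$ for small $|\eps|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magnetic}]
Apply Lemma~\ref{lem:calculus} to $\widetilde H_\eps$, with $f=1$ on $O_1$ and $f=0$ on $O_2$. It shows that $\sigma(\widetilde H_\eps)\subset O_1\cup O_2$ for small $|\eps|$, and that $\PP_\eps$ is regular. Let $W_\eps=\Op_\eps(w^{(\eps)})$ be given by Proposition~\ref{prop:W} for $\Pi_\eps=\PP_\eps$, and let $w_a^{(\eps)}$ be the $a$-th column of its symbol. The bounds on these vectors follow from the definition of regularity. If $e_1,\dots,e_M$ is the standard basis of $\C^M$, comparison with \eqref{eq:tau} gives
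\[ W_\eps(\delta_\eta\otimes e_a)=\tau_{\eps,\eta}w_a^{(\eps)}. \]
Thus $W_\eps W_\eps^*=\PP_\eps$ is the identity \eqref{eq:frame}, and $W_\eps^*W_\eps=\Id$ is the orthonormality in (ii). For a constant matrix $\hat g=g$ we have $G_\eps=\Id\otimes g$, which gives \eqref{eq:formula}.
\end{proof}

\begin{remark}
The frame in \cite[Prop.~9.1]{CMM} has the further property that the translates of $m-1$ of its generators are orthonormal, and orthogonal to the translates of the other two. This also follows from the above. For $m\ge2$, let $g'$ consist of the first $m-1$ columns of a matrix $g$ as in Proposition~\ref{prop:trial}, and put $G':=\Id\otimes g'$. By property (a) and Lemma~\ref{lem:calculus},
\[ V_\eps:=\Pi_\eps G'\,(G'^*\Pi_\eps G')^{-1/2} \]
is a regular family of isometries into $\Ran\Pi_\eps$. The columns of its symbol are the first $m-1$ generators. The other two come from Proposition~\ref{prop:W} applied to $\Pi_\eps-V_\eps V_\eps^*$, whose fibers at $\eps=0$ have rank one. The Fermi-like magnetic projections of \cite[Def.~8.2]{CMM} are regular families defined for $\eps\ge0$, and this section applies without change to such one-sided families.
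\end{remark}

\end{document}
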